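\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,geometry,enumitem,url}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\FS}{\operatorname{FS}}
\newcommand{\e}{\mathrm e}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}

\title[A short proof of Fan's theorem]{A short proof of Fan's theorem on strongly complete sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $A\subseteq\N$ is \textit{strongly complete} if, whenever finitely many of its elements are discarded, all large integers are sums of distinct remaining elements. Fan settled a 1961 conjecture of Erd\H{o}s by proving that $A$ is strongly complete if $\sum_{a\in A}\|a\theta\|=\infty$ for all $\theta\in\R\setminus\Z$ and $A$ has at least $M_\rho$ elements in $(\rho^k,\rho^{k+1}]$ for all large $k$. Here $\rho>1$ is fixed, $M_\rho$ is explicit, and $M_2=5$. We give a short, self-contained proof, with the same constants $M_\rho$ and a stronger lower bound for the number of representations. It works by writing $1$ as a signed sum of distinct large elements of $A$, and its only analytic tools are Parseval's identity and the compactness of an arc.
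\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Which sets of positive integers represent every large integer without repeating a summand? For $A\subseteq\N$, let $\FS_0(A)$ be the set of sums of finite subsets of $A$, the empty sum included, and let $q_A(n)$ be the number of subsets of $A$ with sum $n$. One calls $A$ \emph{complete} if $\FS_0(A)$ contains all large integers, and \emph{strongly complete} if this property survives the removal of any finite subset. We write $\T=\R/\Z$ and $\|x\|=\min_{n\in\Z}|x-n|$.

Using the circle method, Cassels \cite{Cassels60} proved that $A$ is complete if $|A\cap(x,2x]|/\log\log x\to\infty$ and $\sum_{a\in A}\|a\theta\|^2=\infty$ for every nonzero $\theta\in\T$. Erd\H{o}s \cite[p.~231]{Erdos61} conjectured that it is enough to assume $|A\cap(x,2x]|\to\infty$ and
\begin{equation}\label{eq:divergence}
 \sum_{a\in A}\|a\theta\|=\infty,\quad\forall\theta\in\T\setminus\{0\}.
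\end{equation}
Following related work of Bergelson and Simmons \cite{BergelsonSimmons17}, Fan \cite[Theorem 1.1]{Fan26} proved the conjecture, and showed that a bounded number of elements per interval suffices. We give a simpler proof of Fan's theorem, in the following form.

\begin{thm}\label{thm:main}
For $\rho>1$, put
\[
 u_\rho:=\lceil\rho(\rho-1)\rceil,\qquad
 v_\rho:=\left\lceil\frac{\rho^3}{\rho+1}\right\rceil,\qquad
 M_\rho:=\min\{2u_\rho+1,2v_\rho\}.
\]
Assume that $A\subseteq\N$ satisfies \eqref{eq:divergence}, and that for some integer $M\ge M_\rho$ we have $|A\cap(\rho^k,\rho^{k+1}]|\ge M$ for all large $k$. Then for each finite $F\subseteq A$ and all large $n$,
\begin{equation}\label{eq:count}
 q_{A\setminus F}(n)\gg n^{(M-(M_\rho-1)/2)\log_\rho2},
\end{equation}
with an implied constant independent of $n$. Consequently,
\begin{equation}\label{eq:Fan-count}
 \lim_{n\to\infty}\frac{q_{A\setminus F}(n)}{n^{(M-M_\rho)\log_\rho2}}=\infty,
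\end{equation}
and $A$ is strongly complete.
\end{thm}

Fan's theorem has the same hypotheses and the conclusion \eqref{eq:Fan-count}, which \eqref{eq:count} improves by a power of $n$. The case $\rho=2$, where $M_2=5$, contains Erd\H{o}s's conjecture. The other results of \cite{Fan26} are not treated here.

The only earlier proof known to us is Fan's. It splits $A$ into three infinite sets, using a diagonal deletion lemma twice to make one of them inherit \eqref{eq:divergence}. It then constructs a Hartman uniformly distributed sequence of measures on the subset sums of that set, and appeals to an ergodic-theoretic sumset theorem of Griesmer \cite[Theorem 1.4]{Griesmer12} to obtain long intervals of subset sums. A third use of the deletion lemma gives \eqref{eq:Fan-count}. The related criteria of Bergelson and Simmons \cite[Theorem 2.1]{BergelsonSimmons17} and Guo \cite[Lemma 3.1]{Guo26} also depend on a structure theorem for sumsets.

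We look instead for just \emph{two} consecutive subset sums, formed from large elements of $A$ and leaving enough elements unused. For this purpose only the frequencies with $\|\theta\|\ge1/4$ need to be controlled, and a single application of Parseval's identity replaces the sumset theorem (Section \ref{S:criterion}). Controlling those frequencies involves only finitely many exceptional points, so no subset of $A$ has to inherit \eqref{eq:divergence}, and neither the diagonal argument nor the sequence of measures is needed (Section \ref{S:detection}). Finitely many pairs of consecutive sums then give completeness, and the elements left over give \eqref{eq:count} (Section \ref{S:proof}).

Several elementary devices are taken from \cite{Fan26}: the division of each interval that produces the constant $M_\rho$, the use of cosine products over grouped elements, and the idea of letting even and odd intervals take turns. Other sources are credited where they are used. No result from these papers is assumed.

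\section{A criterion for consecutive subset sums}\label{S:criterion}

Given $L\in\N$, we say that $\FS_0(B)$ has \emph{gaps at most $L$} if
\[
 \FS_0(B)+\{0,1,\ldots,L-1\}=\Z_{\ge0}.
\]
Our first lemma combines \cite[Lemma 3.2]{BurrErdos81} with a case of \cite[Lemma 3.3]{Fan26}. It will be important that the bound does not depend on $B$.

\begin{lem}\label{lem:gaps}
Let $\rho>1$, $K\in\N$, and $B\subseteq\N$. Suppose that the numbers $\beta_k:=|B\cap(\rho^k,\rho^{k+1}]|$ satisfy
\[
 \beta_k+\rho\beta_{k+1}\ge\rho^3-\rho,\quad\forall k\ge K.
\]
Then $\FS_0(B)$ has gaps at most $L_K:=\lceil\rho^{K+2}\rceil$.
\end{lem}

\begin{proof}
The set $B$ is infinite; write $B=\{b_1<b_2<\cdots\}$. We claim that
\begin{equation}\label{eq:greedy}
 b_j\le L_K+b_1+\cdots+b_{j-1},\quad\forall j\ge1.
\end{equation}
We may assume that $b_j\in(\rho^k,\rho^{k+1}]$ with $k\ge K+2$. For $i\ge K$, the elements of $B\cap(\rho^i,\rho^{i+2}]$ have sum at least $\rho^i(\beta_i+\rho\beta_{i+1})\ge\rho^{i+3}-\rho^{i+1}$. Adding these bounds for $i=k-2,k-4,\ldots$, down to $K$ or $K+1$, gives $b_1+\cdots+b_{j-1}\ge\rho^{k+1}-\rho^{K+2}$, which proves \eqref{eq:greedy}. By \eqref{eq:greedy} and induction on $j$, the set $\FS_0(\{b_1,\ldots,b_j\})+\{0,\ldots,L_K-1\}$ consists of all integers in $[0,L_K+b_1+\cdots+b_j)$.
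\end{proof}

The next result is our criterion. Its proof is a positivity argument of a kind familiar from the study of difference sets; compare Kamae and Mend\`es France \cite{KamaeMendesFrance78}.

\begin{prop}\label{prop:criterion}
Suppose that $\FS_0(B)$ has gaps at most $L$, and that $s_1,\ldots,s_r$ are integers with
\begin{equation}\label{eq:R-small}
 R(\theta):=\prod_{j=1}^r\cos^2(\pi s_j\theta)\le\frac1{20L}
 \quad\text{whenever }\|\theta\|\ge\frac14.
\end{equation}
Then there are $x,x'\in\FS_0(B)$ and $\eta_1,\ldots,\eta_r\in\{-1,0,1\}$ such that
\[
 x-x'+\eta_1s_1+\cdots+\eta_rs_r=1.
\]
\end{prop}

\begin{proof}
Since $R(0)=1$, we can choose $N\in\N$ such that $R(\theta)\cos(2\pi\theta)\ge1/2$ for $|\theta|\le1/(8N)$. Put $X:=\FS_0(B)\cap[0,N)$, so that $|X|\ge N/L$, and define
\[
 f(\theta):=\sum_{x\in X}\e^{2\pi ix\theta},\qquad
 J:=\int_{-1/2}^{1/2}|f(\theta)|^2R(\theta)\cos(2\pi\theta)\,d\theta.
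\]
The integrand is nonnegative for $|\theta|\le1/4$. For $|\theta|\le1/(8N)$ we have $\operatorname{Re}f(\theta)\ge|X|/\sqrt2$, so there the integrand is at least $|X|^2/4$. For $|\theta|\ge1/4$ it is at least $-|f(\theta)|^2/(20L)$. Parseval's identity therefore gives
\[
 J\ge\frac{|X|^2}{16N}-\frac{|X|}{20L}\ge\frac{|X|}{16L}-\frac{|X|}{20L}>0.
\]
On the other hand, $4\cos^2(\pi s\theta)=2+\e^{2\pi is\theta}+\e^{-2\pi is\theta}$, so $|f|^2R$ is a linear combination of the functions $\e^{2\pi in\theta}$ with $n=x-x'+\sum_j\eta_js_j$, where $x,x'\in X$ and $\eta_j\in\{-1,0,1\}$. As $J\ne0$, one such $n$ equals $\pm1$. Negating it if necessary, we obtain the result.
\end{proof}

\section{Detecting frequencies by signed sums}\label{S:detection}

We now construct the integers $s_j$ required in \eqref{eq:R-small}. For the rest of the paper, $A$ satisfies the hypotheses of Theorem \ref{thm:main}, and
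\[
 A_k:=A\cap(\rho^k,\rho^{k+1}],\qquad m:=M_\rho-1,\qquad \epsilon:=\frac1{4\rho^3}.
\]
Fix $k_0\in\N$ such that $|A_k|\ge M\ge m+1$ for all $k\ge k_0$. We call the sets $A_k$ with $k\ge k_0$ \emph{blocks}, and fix an element $c_k$ of each block $A_k$.

A \emph{signed sum} is an expression $s=\sum_{a\in E}\pm a$, where the \emph{support} $E$ is a finite subset of the union of the blocks. It \emph{detects} $\theta\in\T$ if $\|s\theta\|>\epsilon$, and a family of signed sums detects $\theta$ if one of its members does. A family is \emph{admissible} if its supports are pairwise disjoint and their union omits at least $m$ elements of every block. For example, any subfamily of $\{c_k:k\ge k_0\}$ is admissible. A family \emph{uses} the blocks that meet its supports. A union of admissible families, no two of which use the same block, is again admissible.

The following lemma goes back to Eggleston \cite{Eggleston52}; the argument is that of \cite[Lemma 3.1]{Fan26}.

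\begin{lem}\label{lem:finite}
For every $K\ge k_0$, the family $\{c_K,c_{K+2},c_{K+4},\ldots\}$ detects all but finitely many points of $\T$.
\end{lem}

\begin{proof}
Let $\theta\ne\theta'$ be undetected, and put $\delta:=\|\theta-\theta'\|$. Then $\|c_k\delta\|\le2\epsilon$ for $k=K,K+2,\ldots$. Take the first of these $k$ with $c_k\delta>2\epsilon$. If $k>K$, then $c_k\delta<\rho^3c_{k-2}\delta\le2\rho^3\epsilon=1/2$, so $\|c_k\delta\|=c_k\delta>2\epsilon$, a contradiction. Hence $k=K$. Any two undetected points are thus more than $2\epsilon/c_K$ apart.
\end{proof}

Finitely many points can be detected by grouping the terms of a divergent series, as is done in \cite[Section 2]{BergelsonSimmons17} and \cite[Lemma 2.6]{Fan26}.

\begin{lem}\label{lem:grouping}
Let $I\subseteq\N_{\ge k_0}$, and let $Z\subseteq\T$ be a finite set such that
\[
 \sum_{k\in I}\sum_{a\in A_k}\|a\theta\|=\infty,\quad\forall\theta\in Z.
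\]
Then some finite admissible family, using only blocks $A_k$ with $k\in I$, detects every point of $Z$.
\end{lem}

\begin{proof}
Removing finitely many indices from $I$ preserves the hypothesis, so we may treat the points of $Z$ one at a time, using new blocks for each. Given $\theta\in Z$, set aside $m$ elements with the smallest values of $\|a\theta\|$ in each $A_k$ with $k\in I$. The remaining elements carry at least the fraction $1/(m+1)$ of the sum over each block, so their series still diverges. Among them, choose a finite set $E$ that is minimal under inclusion subject to
\[
 \sigma:=\sum_{a\in E}\|a\theta\|>\epsilon.
\]
By minimality, either $|E|=1$ or $\sigma\le2\epsilon$. In both cases $\sigma\le1/2$. Choose signs with $\pm a\theta\equiv\|a\theta\|\pmod1$. Then $s=\sum_{a\in E}\pm a$ satisfies $\|s\theta\|=\sigma>\epsilon$.
\end{proof}

It remains to combine the two lemmas without using any block twice.

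\begin{prop}\label{prop:detection}
For every $K\ge k_0$, some finite admissible family, using only blocks $A_k$ with $k\ge K$, detects every $\theta\in\T$ with $\|\theta\|\ge1/4$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:finite}, the set $Z$ of nonzero points not detected by $\{c_k:k\ge K,\ k\text{ odd}\}$ is finite. By \eqref{eq:divergence}, we can write $Z=Z_{\mathrm{even}}\cup Z_{\mathrm{odd}}$, where $\sum_a\|a\theta\|$ diverges over the blocks of even index for $\theta\in Z_{\mathrm{even}}$, and over the blocks of odd index for $\theta\in Z_{\mathrm{odd}}$. We choose four admissible families in turn.
\begin{enumerate}[label=(\roman*)]
\item Lemma \ref{lem:grouping} gives a finite family that detects all of $Z_{\mathrm{even}}$ and uses only blocks of even index in $[K,K_1)$, for some $K_1\ge K$.
\item By Lemma \ref{lem:finite}, the family $\{c_k:k\ge K_1,\ k\text{ even}\}$ detects all nonzero points outside a finite set $W\subseteq\T\setminus\{0\}$.
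\item By the definition of $Z$ and the finiteness of $W$, there is $K_2\ge K$ such that the family $\{c_k:K\le k<K_2,\ k\text{ odd}\}$ detects all of $W\setminus Z$.
\item Lemma \ref{lem:grouping} gives a family that detects all of $Z_{\mathrm{odd}}$ and uses only blocks of odd index at least $K_2$.
\end{enumerate}
No two of these families use the same block, so their union is admissible. It detects every nonzero point of $\T$. Since each signed sum detects an open set, a finite subfamily detects the whole compact arc $\{\theta:\|\theta\|\ge1/4\}$.
\end{proof}

\section{From consecutive sums to completeness: Proof of Theorem \ref{thm:main}}\label{S:proof}

Following \cite[Section 4]{Fan26}, we divide the $m$ spare elements of each block into two nearly equal shares. Put $m_k:=\lfloor m/2\rfloor$ for even $k$ and $m_k:=\lceil m/2\rceil$ for odd $k$. For every $k$, we have $m_k+m_{k+1}=m$ and
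\begin{equation}\label{eq:shares}
 m_k+\rho m_{k+1}\ge\rho^3-\rho.
\end{equation}
Indeed, the left side equals $(1+\rho)u_\rho$ if $M_\rho=2u_\rho+1$, and it is at least $v_\rho+\rho(v_\rho-1)=(1+\rho)v_\rho-\rho$ if $M_\rho=2v_\rho$. We spend one share on producing consecutive sums and save the other.

\begin{lem}\label{lem:one}
For every $K\ge k_0$, there are disjoint finite sets $P,Q\subseteq\bigcup_{k\ge K}A_k$ such that
\[
 \sum_{a\in P}a-\sum_{a\in Q}a=1
\]
and $P\cup Q$ omits at least $m_k$ elements of each block $A_k$.
\end{lem}

\begin{proof}
Choose $t\in\N$ with $\cos^{2t}(\pi\epsilon)\le1/(20L_K)$. Apply Proposition \ref{prop:detection} $t$ times, starting first at $K$ and then each time beyond all blocks already used. Together, the resulting signed sums form an admissible family $s_1,\ldots,s_r$. Every $\theta$ with $\|\theta\|\ge1/4$ is detected by at least $t$ of them, so \eqref{eq:R-small} holds with $L=L_K$.

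Let $C$ be the union of their supports, and form $B$ by taking $m_{k+1}$ elements of $A_k\setminus C$ for each $k\ge K$. By \eqref{eq:shares} and Lemma \ref{lem:gaps}, $\FS_0(B)$ has gaps at most $L_K$. Proposition \ref{prop:criterion} now gives $x-x'+\sum_j\eta_js_j=1$ with $x,x'\in\FS_0(B)$ and $\eta_j\in\{-1,0,1\}$. After cancelling the summands common to $x$ and $x'$, the left side is a signed sum of distinct elements of $B\cup C$. Let $P$ and $Q$ consist of the elements with positive and negative sign, respectively. Since $B\cup C$ omits at least $m-m_{k+1}=m_k$ elements of each block $A_k$, the lemma follows.
\end{proof}

We finish with a classical switching argument (see Folkman \cite[Lemmas 2.1 and 2.2]{Folkman66} and \cite[Lemma 6.1]{Fan26}), and count representations as in \cite[Lemma 4.1]{Fan26}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The set $A\setminus F$ satisfies the same hypotheses as $A$, so we may assume that $F=\emptyset$. Put $L:=L_{k_0}$. Apply Lemma \ref{lem:one} $L$ times, each time starting beyond all blocks already used, to obtain pairs $(P_i,Q_i)$ for $1\le i\le L$. Let
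\[
 E:=\bigcup_{i=1}^L(P_i\cup Q_i),\qquad n_0:=\sum_{i=1}^L\sum_{a\in Q_i}a.
\]
Replacing $Q_i$ by $P_i$ for one index after another shows that
\[
 \{n_0,n_0+1,\ldots,n_0+L\}\subseteq\FS_0(E).
\]
Each block meets at most one of the sets $P_i\cup Q_i$, so we can form a set $B'$ by taking $m_k$ elements of $A_k\setminus E$ for each $k\ge k_0$. By \eqref{eq:shares} and Lemma \ref{lem:gaps}, $\FS_0(B')$ has gaps at most $L$. Since $B'$ and $E$ are disjoint,
\begin{equation}\label{eq:complete}
 n\in\FS_0(B'\cup E),\quad\forall n\ge n_0.
\end{equation}

To count representations, choose $k_1\ge k_0$ such that the finite set $E$ misses $A_k$ for all $k\ge k_1$. Given a large $n$, let $\ell=\log_\rho n+O(1)$ be the greatest integer with $M\rho^{\ell+2}/(\rho-1)\le n-n_0$. Form $D$ by taking $M-m_k$ elements of $A_k\setminus B'$ for each $k_1\le k\le\ell$. Then $D$ is disjoint from $B'\cup E$, and
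\[
 \sum_{a\in D}a\le M\sum_{k=k_1}^{\ell}\rho^{k+1}\le n-n_0,
 \qquad
 |D|=\left(M-\frac m2\right)\log_\rho n+O(1).
\]
By \eqref{eq:complete}, every subset of $D$ can be extended by elements of $B'\cup E$ to a set with sum $n$. Different subsets of $D$ give different sets, so
\[
 q_A(n)\ge2^{|D|}\gg n^{(M-m/2)\log_\rho2}.
\]
This is \eqref{eq:count}. It implies \eqref{eq:Fan-count} because $m/2<M_\rho$.
\end{proof}

\begin{rmk}
For $\rho=2$, the exponents in \eqref{eq:count} and \eqref{eq:Fan-count} are $M-2$ and $M-5$. No exponent greater than $M-1$ is possible when every block has exactly $M$ elements, since then $\sum_{n\le x}q_A(n)\le2^{|A\cap[1,x]|}\ll x^M$.
\end{rmk}

\end{document}
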